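# A no-arbitrage proof of the polymatroid sum bound for dynamic auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Eickhoff, Neuwohner, Peis, Rieken, Vargas Koch and Végh showed that the polymatroid sum problem with $n$ buyers and $m$ item types can be solved with $O(nm^3)$ exchange queries. This gives the same bound for one price update of a dynamic auction with strong gross substitutes. We give a short proof from the exchange axiom alone. Each item carries a reward for taking a unit and a fee for returning one, and every exchange breaks even. A break-even exchange cannot create an opportunity for profit. This observation replaces the tight-set arguments and the lexicographic monotonicity lemma of the original proof. The same algorithm attains the sharper unit-supply bound. A separate section gives short proofs of the authors' results on Walrasian prices.

## 1. The theorem and what is new

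Let $E=\{1,\dots,m\}$ be a set of items with supplies $b\in\mathbb Z_+^E$. Write $\chi_e$ for the $e$-th unit vector and $y(S)=\sum_{e\in S}y(e)$. A finite nonempty set $\mathcal B\subseteq\mathbb Z_+^E$ is *M-convex* if it satisfies the exchange axiom:

> **(EX)** If $y,z\in\mathcal B$ and $y(e)>z(e)$, then there is $f$ with $y(f)<z(f)$ such that $y-\chi_e+\chi_f\in\mathcal B$ and $z+\chi_e-\chi_f\in\mathcal B$.

Each buyer $i=1,\dots,n$ has an M-convex set $\mathcal B_i$. We use the two oracles of [1].

- A *demand query* returns a member of $\mathcal B_i$, in time $\mathrm{DO}$.
- An *exchange query*, given $z_i\in\mathcal B_i$ and $e\ne f$, returns $w_i(e,f)=\max\{\alpha\in\mathbb Z: z_i+\alpha(\chi_e-\chi_f)\in\mathcal B_i\}$, in time $\mathrm{ExO}$.

An *allocation* is a choice of $z_i\in\mathcal B_i$ for every $i$. We always write $x=\sum_i z_i$. For $S\subseteq E$ put

$$\operatorname{over}(S)=\sum_i\min_{y\in\mathcal B_i}y(S)-b(S),\qquad \operatorname{under}(S)=b(S)-\sum_i\max_{y\in\mathcal B_i}y(S).$$

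**Theorem 1** (Eickhoff et al. [1]). *In time $O(n\cdot\mathrm{DO}+nm^3\cdot\mathrm{ExO})$ one can compute*

1. *an allocation maximizing $\sum_e\min\{x(e),b(e)\}$, and*
2. *the unique inclusion-wise minimal maximizers of $\operatorname{over}$ and of $\operatorname{under}$.*

*If every supply is $1$, the time is $O(n\cdot\mathrm{DO}+(m^3+nm^2)\cdot\mathrm{ExO})$.*

Part 1 is the *polymatroid sum problem*. Part 2 yields the sets on which a dynamic auction raises or lowers prices (Section 3).

### Previous work

Murota, Shioura and Yang [2] computed a price update in time $O(n\cdot\mathrm{DO}+nm^4\log(nm\beta)\cdot\mathrm{ExO})$, where $\beta=\max_e b(e)$. Theorem 1 is the best bound I know of in this model, and the proof in [1] is the simplest I know of.

That proof uses the push-relabel method of Goldberg and Tarjan [3]. Fujishige and Zhang [5] had combined this method with Schönsleben's lexicographic rule [4] to intersect two submodular systems with $O(m^3)$ pushes. Frank and Miklós [6] gave simpler push-relabel algorithms that avoid the lexicographic rule. They count basic operations, however, and one such operation can cost $O(nm)$ exchange queries here. To reach $O(nm^3)$ queries, [1] brings the lexicographic rule back.

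### What is new

The contribution is the proof. Its key step is the one-line inequality (3) below.

| Proof in [1] | Proof here |
|---|---|
| Submodular rank functions, minimal tight sets, and a formula for $w_i(e,f)$ | One induction from (EX) (Lemma 2) |
| Validity of the levels, by tight sets; then lexicographic monotonicity, in nine cases | One invariant, preserved by (3) (Lemma 3) |
| A pointer through buyer–item pairs for each item, and lists of items by level | Two integers per item and one counter |
| A separate implementation and potential for unit supplies | The same algorithm and one more paragraph |

The proof of Theorem 1 is Section 2, and it uses no outside result. The argument also applies to the particular algorithm of [1], as Section 4 shows.

Several ingredients are borrowed. The algorithm is a form of highest-label push-relabel, and its distinct fees play the role of the lexicographic order. Lemma 2 is standard (see [13]), and the final reachability step follows [1]. Reading labels as prices goes back to Bertsekas [7]. Auction algorithms for matroid intersection keep bases optimal for changing weights [8–11], and Garg and Kapoor [12] use two prices per good in a different setting. I have not seen the break-even argument used to replace the lexicographic lemma.

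## 2. Proof of Theorem 1

### 2.1 Consequences of the exchange axiom

If $z$ and $z+w(\chi_e-\chi_f)$ lie in an M-convex set, then so does $z+\alpha(\chi_e-\chi_f)$ for $\alpha=0,\dots,w$. This follows by applying (EX) repeatedly. We need only one other fact.

**Lemma 2.** *Let $\mathcal B$ be M-convex and $y,z\in\mathcal B$. Then $y-z$ is a sum of vectors $\chi_e-\chi_f$, each satisfying $y(e)>z(e)$, $y(f)<z(f)$ and $z+\chi_e-\chi_f\in\mathcal B$.*

*Proof.* Use induction on $\|y-z\|_1$. By (EX), distinct members of $\mathcal B$ are incomparable, so if $y\neq z$ there is $e$ with $y(e)>z(e)$. Take $f$ from (EX). Then $\chi_e-\chi_f$ is a vector of the required kind. The point $y-\chi_e+\chi_f\in\mathcal B$ lies coordinatewise between $y$ and $z$ and is closer to $z$. Apply the induction hypothesis to it. ∎

### 2.2 The algorithm

Call an item $e$ *undersold* if $x(e)<b(e)$ and *oversold* if $x(e)>b(e)$. Each item has an integer *reward* $r(e)$ for taking a unit and an integer *fee* $h(e)$ for returning one. An item $e$ is *active* if it is undersold and $r(e)<m^2$.

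> Start with any allocation, with $r(e)=0$ and $h(e)=e$ for all $e$, and with $k=m$.
>
> While $k>0$: if no active item has fee $k$, decrease $k$ by $1$. Otherwise let $e$ be the active item with fee $k$, and perform the following *step*.
>
> - **Trade.** If some item $f$ has $h(f)=r(e)$, go once through the buyers $i$ with $z_i(f)>0$. For each in turn, add $\alpha(\chi_e-\chi_f)$ to $z_i$, where $\alpha=\min\{w_i(e,f),\,b(e)-x(e)\}$, and update $x$.
> - **Raise.** If $e$ is still undersold, increase $r(e)$ by $1$. If this makes $r(e)=h(e)$, increase both $h(e)$ and $k$ by $m$.

The rules maintain

$$h(e)\equiv e \pmod m\qquad\text{and}\qquad r(e)<h(e)\le r(e)+m. \tag{1}$$

So the fees are distinct, the item with a given fee can be found in constant time, and $f\ne e$ in a trade.

No step makes an item oversold. An oversold item has therefore never been active, and so

$$h(f)=f\le m\quad\text{for every oversold item } f. \tag{2}$$

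### 2.3 No arbitrage

Draw an *arc* $e\to f$ if $e\ne f$ and $z_i+\chi_e-\chi_f\in\mathcal B_i$ for some buyer $i$.

**Lemma 3.** *Throughout the algorithm, $r(e)\le h(f)$ for every arc $e\to f$.*

*Proof.* Define the *gain* from changing a bundle by $d\in\mathbb Z^E$ as

$$g(d)=\sum_e\min\{r(e)d(e),\;h(e)d(e)\}.$$

Since $r\le h$, this is the total reward for the units taken minus the total fee for the units returned. Each term is a minimum of linear functions, so $g(d)+g(d')\le g(d+d')$.

The assertion of the lemma is equivalent to

$$g(y-z_i)\le0\quad\text{for all } i\text{ and all } y\in\mathcal B_i. \tag{NA}$$

Indeed, the assertion is the case $y=z_i+\chi_e-\chi_f$ of (NA). Conversely, Lemma 2 writes $y-z_i$ without cancellation as a sum of vectors $\chi_e-\chi_f$ with $e\to f$. So $g(y-z_i)$ is a sum of terms $r(e)-h(f)$ over arcs.

The assertion holds at the start, when $r=0$. We check the two operations.

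*Trade.* Suppose $z_i$ becomes $z_i'$. The move breaks even, since $g(z_i'-z_i)=\alpha(r(e)-h(f))=0$. Hence, for every $y\in\mathcal B_i$,

$$g(y-z_i')=g(y-z_i')+g(z_i'-z_i)\le g(y-z_i)\le0. \tag{3}$$

*Raise.* At most one item $f$ has $h(f)=r(e)$. If there is one and $e$ is still undersold, then every buyer holding $f$ has just exchanged the full amount $w_i(e,f)$. So $e\to f$ is not an arc. Thus every arc from $e$ leads to an item with fee at least $r(e)+1$, and $r(e)$ may be increased. Increasing a fee also preserves the assertion. ∎

### 2.4 Running time

*Every active item has fee at most $k$.* This holds at the start and survives each decrease of $k$. A step can activate only the item $f$, whose fee is below $k$, and it increases $h(e)$ and $k$ together. In particular, no item is active when the algorithm stops.

There are three kinds of iteration.

- *Steps with a raise.* There are at most $m^3$, because each reward stays at most $m^2$.
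- *Decreases of $k$.* By (1), each fee grows by at most $m^2$ in total. So $k$ grows by at most $m^3$ in total, and it decreases at most $m^3+m$ times.
- *Steps without a raise.* Such a step leaves $e$ inactive, so the next iteration decreases $k$.

Hence there are $O(m^3)$ iterations. Each takes at most $n$ exchange queries and $O(n)$ other operations.

### 2.5 The output

Consider the final allocation. *There is no directed path from an undersold item to an oversold item.* By (1) and Lemma 3, the fee drops by at most $m$ along an arc. A simple path has at most $m-1$ arcs. So by (2), an item that reaches an oversold item has fee at most $m^2$. But an undersold item $e$ is now inactive, so $h(e)>r(e)=m^2$.

For every allocation and every $S\subseteq E$,

$$\operatorname{over}(S)\le x(S)-b(S)\le\sum_e\max\{x(e)-b(e),0\}, \tag{4}$$

$$\operatorname{under}(S)\le b(S)-x(S)\le\sum_e\max\{b(e)-x(e),0\}. \tag{5}$$

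By Lemma 2, every $z_i$ minimizes $y(S)$ over $\mathcal B_i$ if and only if no arc enters $S$. So equality holds throughout (4) exactly when no arc enters $S$, and $S$ contains all oversold items and no undersold item.

For the final allocation, let $R$ be the set of items from which an oversold item can be reached. It has these properties, and every set with these properties contains it. Thus $R$ is the unique minimal maximizer of $\operatorname{over}$.

Likewise, equality holds throughout (5) exactly when no arc leaves $S$, and $S$ contains all undersold items and no oversold item. The set $R'$ of items reachable from an undersold item is the least such set. It is the unique minimal maximizer of $\operatorname{under}$. Finding all arcs, and then $R$ and $R'$, takes time $O(nm^2\cdot\mathrm{ExO})$.

Call the right side of (5) the *shortage*. Every allocation has shortage at least $\operatorname{under}(R')$, and ours attains this value. Since $\sum_e\min\{x(e),b(e)\}$ equals $b(E)$ minus the shortage, our allocation is optimal.

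### 2.6 Small supplies

Suppose every supply is at most $\beta$, where $\beta\geq1$. Keep for each item a doubly linked list of the buyers holding it. A step then costs $O(\beta\cdot\mathrm{ExO})$ unless its item $f$ is oversold when the step begins.

In such an exceptional step, $1\le r(e)=h(f)\le m$ by (2). So at most $m^2$ exceptional steps end with a raise. Every other exceptional step moves some number $a\ge1$ of units. It lowers the shortage at $e$ by $a$ and increases the shortage at $f$ by at most $a-1$. The total shortage starts at most $\beta m$ and never grows, so there are at most $\beta m$ of these steps. The total time is therefore

$$O\big(n\cdot\mathrm{DO}+(\beta m^3+nm^2+\beta nm)\cdot\mathrm{ExO}\big).$$

Taking $\beta=1$ completes the proof of Theorem 1. ∎

## 3. Application to auctions

Buyer $i$ has a nondecreasing valuation $v_i$ on the integer vectors $0\le y\le b$. At prices $p\in\mathbb R_+^E$, her *preferred bundles* are the maximizers of $u_i(y)=v_i(y)-\langle p,y\rangle$.

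We assume that each $v_i$ is strong gross substitutes. As in [1], we use the known equivalence of this condition with M$^\natural$-concavity [2, 14, 15]. For $u=u_i$ it says the following. Whenever $y(e)>z(e)$, there is a vector $d$, equal either to $\chi_e$ or to $\chi_e-\chi_f$ with $y(f)<z(f)$, such that

$$u(y)+u(z)\le u(y-d)+u(z+d). \tag{6}$$

**Lemma 4.** *A buyer's minimal preferred bundles form an M-convex set, and so do her maximal preferred bundles.*

*Proof.* Let $D$ be the set of preferred bundles. Let $D^-$ and $D^+$ consist of its members of least and of greatest size $y(E)$. If $y,z\in D$ in (6), then $y-d,z+d\in D$. If $y,z$ both lie in $D^-$, or both in $D^+$, then $d=\chi_e$ is impossible. So $D^-$ and $D^+$ satisfy (EX).

Given $z\in D$, choose $y\in D^-$ nearest to $z$ in the $\ell_1$ norm. If $y(e)>z(e)$ for some $e$, then $y-d\in D$ has no greater size and is nearer to $z$, a contradiction. So $y\le z$, and hence $D^-$ is exactly the set of minimal members of $D$. Symmetrically, every member of $D$ lies below a nearest member of $D^+$. ∎

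In [1], the *overdemandedness* of $S$ is $\operatorname{over}(S)$ for the sets of minimal preferred bundles. Its *underdemandedness* is $\operatorname{under}(S)$ for the sets of maximal preferred bundles. A set is overdemanded or underdemanded if the respective value is positive. Theorem 1 and Lemma 4 give the result of [1] on auctions.

**Corollary 5.** *At given prices, the minimal maximally overdemanded set and the minimal maximally underdemanded set can be found within the time bounds of Theorem 1.*

If the computed set is empty, there is no overdemanded (respectively, underdemanded) set.

## 4. The same argument applied to the original algorithm

This section is not needed for Theorem 1. It shows that the simplification does not depend on changing the algorithm.

The algorithm of [1] gives each item a level $\Theta(e)\in\{0,\dots,m\}$, initially $0$. Each item also has a pointer that runs lexicographically through the buyer–item pairs. The algorithm works on an undersold item $e$ of highest level below $m$. If the pointer is at $(i,f)$ and $\Theta(f)=\Theta(e)-1$, buyer $i$ trades as above. The pointer advances unless a trade was *non-saturating*, meaning $\alpha<w_i(e,f)$. If the pointer of the selected item has passed all pairs, its level goes up by one and the pointer is reset.

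Let $c_i(e)\in\{0,\dots,m\}$ count the pairs $(i,\cdot)$ that the pointer of $e$ has passed. Define fees and personal rewards by

$$h(e)=m\Theta(e)+e,\qquad r_i(e)=m(\Theta(e)-1)+c_i(e)+1.$$

Then $r_i\le h$, and initially all rewards are below all fees. With the pointer at $(i,f)$, only $f$ can have fee $r_i(e)$, and it does exactly when $\Theta(f)=\Theta(e)-1$. So every trade breaks even, and advancing the pointer is a raise of $r_i(e)$. A level increase raises $h(e)$ and leaves all rewards unchanged.

The proof of Lemma 3 therefore applies to each buyer separately. It gives $r_i(e)\le h(f)$ for every arc $e\to f$ of buyer $i$. This says both that arcs descend at most one level and that no usable pair lies behind a pointer. These are the two facts that [1] proves with tight sets.

At the end, undersold items have level $m$ and oversold items have level $0$. No path leads from the former to the latter, so the rest of Section 2.5 applies.

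The count is as in [1]. There are at most $m^2$ level increases and $nm^3$ pointer advances. A non-saturating trade fills $e$, and by the highest-level rule $e$ stays filled until the next level increase. So there are $O(m^3)$ such trades.

## 5. The results on prices

The second group of results in [1] is independent of Theorem 1. We include short proofs, which avoid the auxiliary markets with copied items and the greedy sequences used there.

Assume all supplies are positive. A price vector is *packing*, *covering* or *Walrasian* if some choice of preferred bundles has $x\le b$, $x\ge b$ or $x=b$, respectively. Define the Lyapunov function

$$L(p)=\sum_i\max_y\big(v_i(y)-\langle p,y\rangle\big)+\langle p,b\rangle\qquad(p\in\mathbb R^E_+).$$

Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. We use two standard facts about strong gross substitutes markets, which [1] also takes from the literature [2, 13, 16, 17].

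- $L$ is submodular: $L(p\wedge q)+L(p\vee q)\le L(p)+L(q)$.
- The Walrasian price vectors are exactly the minimizers of $L$. There is a least one, $p_*$, and a greatest one, $p^*$.

**Theorem 6** ([1]). *Every packing vector $q$ satisfies $q\ge p_*$. Every covering vector $q$ satisfies $q\le p^*$.*

*Proof.* Let $x$ be a sum of preferred bundles at $q$, one per buyer. Evaluating these bundles at any prices $s$ gives

$$L(s)\ge L(q)+\langle s-q,\;b-x\rangle.$$

If $x\le b$, this gives $L(p_*\vee q)\ge L(q)$. Submodularity then gives $L(p_*\wedge q)\le L(p_*)$. So $p_*\wedge q$ is Walrasian, and $p_*\le q$. If $x\ge b$, then similarly $L(p^*\wedge q)\ge L(q)$. Hence $L(p^*\vee q)\le L(p^*)$, and $q\le p^*$. ∎

To *reduce supply*, replace $b$ by $b'\le b$, restrict the valuations, and delete the items with $b'(e)=0$. This preserves (6). To *reduce demand*, replace each $v_i$ by its truncation

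$$v_i'(z)=\max\{v_i(y):0\le y\le z,\ y(E)\le t_i\},\qquad t_i\in\mathbb Z_+.$$

As in [1], we use the fact that truncation preserves strong gross substitutes ([18], applied to individual units). Truncating twice gives the truncation at the smaller bound, so this definition covers any decrease of the bounds $t_i$.

**Theorem 7** ([1], which also credits independent work of Raach). *Reducing supply can only increase $p_*$ and $p^*$ on the remaining items. Reducing demand can only decrease them.*

*Proof.* Fix a buyer and prices. Let $D$ be the set of maximizers of her utility $u$. Let $C$ be the set of its maximizers subject to the constraint $y\le b'$ (supply case) or $y(E)\le t_i$ (demand case). Call $y\in C$ and $z\in D$ *partners* if one of them is, within its own set, $\ell_1$-nearest to the other. Every member of $C$ or $D$ has a partner. We claim that partners satisfy

$$y\ge z\wedge b'\ \text{ (supply case)},\qquad y\le z\ \text{ (demand case)}.$$

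Otherwise, apply (6) at a violating coordinate. It moves $y$ and $z$ towards each other without lowering their total utility, and the new $y$ still satisfies the constraint. So the new points lie in $C$ and $D$, contradicting the definition of partners.

Let $q_*$ and $q^*$ be the least and greatest Walrasian prices after the reduction. We apply Theorem 6 four times.

*Supply.* Take a Walrasian allocation $(z_i)$ at $p^*$. Its partners $y_i\ge z_i\wedge b'$ cover $b'$. So $p^*\le q^*$ on the remaining items.

Next take a Walrasian allocation $(y_i)$ of the new market at $q_*$, and give the deleted items prohibitive prices. Its partners satisfy $\sum_i\min\{z_i(e),b'(e)\}\le b'(e)$. For each remaining item $e$, either one buyer has $z_i(e)\ge b'(e)$ and the others have none, or $\sum_i z_i(e)\le b'(e)$. In both cases $\sum_i z_i(e)\le b(e)$. So these prices are packing in the old market, and $p_*\le q_*$ on the remaining items.

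*Demand.* By the definition of $v_i'$, its preferred bundles are the members of $C$, possibly with units of price zero added. Take a Walrasian allocation $(z_i)$ at $p_*$. Its partners $y_i\le z_i$ show that $p_*$ is packing in the new market, so $q_*\le p_*$.

Finally take a Walrasian allocation $(\bar y_i)$ of the new market at $q^*$. Each $\bar y_i$ is some $y_i\in C$ with free units added. Let $z_i\ge y_i$ be a partner of $y_i$. Since $v_i$ is nondecreasing, the bundles $z_i\vee\bar y_i$ are preferred in the old market. They cover $b$, so $q^*\le p^*$. ∎
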